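\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib,booktabs,enumitem,geometry}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\lf}{{\bullet}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Tight Bounds for Single-Nomination\\ Impartial Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best possible performance guarantee for impartial selection in the single-nomination model of Holzman and Moulin. Each of $n$ individuals nominates one of the others, and a randomized mechanism picks a winner in such a way that nobody can affect their own probability of winning. The mechanism is $\alpha$-optimal if the winner always has, in expectation, at least an $\alpha$ fraction of the largest number of nominations. Cembrano, Fischer, and Klimm (EC 2023) showed that the largest $\alpha$ achievable for all $n$ lies between $2105/3147$ and $76/105$, and asked whether $3/4$ can be approached as $n$ grows. We show that the largest such $\alpha$ is $76/105$ and that $3/4$ can be approached. In fact we find the optimal guarantee for every $n$. It equals
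\[
\frac34-\frac1{4n}+\frac1{n(n-2)(n-4)}
\]
for $n\geq6$, which matches their upper bound, and $1$, $5/6$, $3/4$, $3/4$ for $n=2,3,4,5$. The optimal mechanisms are explicit, run in polynomial time, and never select an individual without nominations.
\end{abstract}

\section{Introduction}

When a department elects its chair, or a team names its best player, the voters are also the candidates. If the person with the most votes wins, a contender has good reason to withhold their vote from a close rival, even if they regard that rival as the best of the others. \citet{holzman2013} and \citet{alon2011} proposed to remove this conflict of interest by using \emph{impartial} mechanisms, under which a person's vote has no bearing on their own chance of winning.

An impartial mechanism cannot always choose a person with the most votes, and one would like to know how close it can come. Drawing an edge from each voter to their nominee turns this into a question about directed graphs: which fraction of the maximum indegree can be guaranteed for the expected indegree of the selected vertex? If voters may nominate any number of others, the answer is $1/2$ \citep{fischer2015}. For the familiar ballot on which everyone writes exactly one name, the question has remained open. The best bounds for this \emph{single-nomination model} are those of \citet{cembrano2023}, who placed the answer between $2105/3147\approx0.6689$ and $76/105\approx0.7238$. Their upper bounds converge to $3/4$ as the number $n$ of voters grows, and they asked whether this value is attainable in the limit.

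\subsection{Our Contribution}

We close the gap for every $n$. For $n\geq6$ we give an impartial mechanism with performance guarantee
\[
\frac34-\frac1{4n}+\frac1{n(n-2)(n-4)}=\frac{3n^3-19n^2+30n-4}{4n(n-2)(n-4)},
\]
which is exactly the upper bound of \citet{cembrano2023}. We also settle the cases with $n\leq5$, of which only $n=5$ needs a new mechanism. It follows that the best guarantee valid for all $n$ is $76/105$ and that the best guarantee in the limit is $3/4$. These results are Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

The mechanism for $n\geq6$ is built in three steps. In Section~\ref{sec:two-level} we construct a mechanism that may leave some probability unassigned. If the maximum indegree $\Delta$ is at least $3$, it places probability at least $3/4$ on vertices with indegree $\Delta$ or $\Delta-1$. The main idea is to spread a probability of about $1/4$ over these two levels, and to charge a maximum-indegree vertex for the shares of those who nominate it. The charge keeps the total probability from exceeding $1$.

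In Section~\ref{sec:default} we give the unassigned probability to the \emph{nominee} of a random vertex. This favors vertices in proportion to their indegree, and we show that the resulting gain pays for the edges that must be ignored to retain impartiality. The mechanism we obtain is $3/4$-optimal on all graphs except those with $\Delta=2$ and a single vertex of indegree $2$. On these it is $(3/4-1/(4n))$-optimal.

In Section~\ref{sec:tight} we recover the remaining term of order $n^{-3}$ by moving small amounts of probability between pairs of vertices. The amounts depend on the lengths of the paths that end in the two vertices. None of the proofs relies on computer calculations.

\subsection{Related Work}

The study of impartial mechanisms began with the division of a resource \citep{declippel2008}. \citet{holzman2013} introduced the single-nomination model and proved strong impossibility results for deterministic mechanisms, while \citet{alon2011} introduced approximation guarantees for graphs with arbitrary outdegrees. \citet{fischer2015} solved the latter problem for a single winner with the permutation mechanism, and proved that this mechanism is $67/108$-optimal for single nominations. \citet{bousquet2014} obtained guarantees that tend to $1$ as the maximum indegree grows.

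The work closest to ours is that of \citet{cembrano2023}. They showed that the exact guarantee of the permutation mechanism for single nominations is $2/3$, reached $2105/3147$ by mixing it with a second mechanism, and proved the upper bounds that we match. We know of no later improvement, and $2105/3147$ is also the value reported by \citet{cembrano2025} in their study of impartial selection with predictions.

Several of our ingredients have precedents. Giving a chance to vertices just below the maximum indegree is the idea behind the plurality with runners-up rule of \citet{tamura2014}. Assigning probability $3/4$ to a clear leader and $1/2$ to a contested one comes from the mechanism that \citet{cembrano2023} call plurality with runner-up and gap. Default vertices go back to \citet{holzman2013}, as does the random dictatorship, which selects the nominee of a random vertex. \citet{cembrano2023} use a default vertex that is chosen uniformly, whereas we let a random dictator choose it.

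Other work concerns the selection of several vertices \citep{bjelde2017}, additive guarantees \citep{caragiannis2022,cembrano2022}, and the axiomatics of randomized mechanisms \citep{mackenzie2015}.

\section{Preliminaries}

Let $n\geq2$ and $V=\{1,\dots,n\}$. We write $\calH_n$ for the set of loopless directed graphs on $V$ with all outdegrees at most $1$, and $\calG_n\subseteq\calH_n$ for those with all outdegrees equal to $1$. Let $\calG=\bigcup_n\calG_n$. We say that $u$ \emph{nominates} $v$ if $(u,v)$ is an edge.

For $H\in\calH_n$, let $\delta^-(v,H)$ be the indegree of $v$ and $\Delta(H)$ the maximum indegree. The sets of \emph{leaders} and \emph{runners-up} of $H$ are
\[
T(H)=\{v:\delta^-(v,H)=\Delta(H)\}\quad\text{and}\quad S(H)=\{v:\delta^-(v,H)=\Delta(H)-1\},
\]
and we put $m(H)=|T(H)|+|S(H)|$. The \emph{view} of $v$ is the graph $H_{-v}$ that remains when the outgoing edge of $v$, if any, is deleted. Deleting the outgoing edges of both $v$ and $w$ gives $H_{-v,w}$. In passing from $H$ to $H_{-v}$, the indegree of the nominee of $v$ drops by one and all other indegrees, including that of $v$, stay the same. We call $G\in\calG_n$ \emph{critical} if $\Delta(G)=2$ and $|T(G)|=1$.

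A \emph{mechanism} on $\calG_n$ is a function $f:\calG_n\to[0,1]^n$ with $\sum_vf_v(G)=1$ for all $G$. An \emph{inexact mechanism} is a function $h:\calH_n\to[0,1]^n$ with $\sum_vh_v(H)\leq1$ for all $H$. A function of either kind is \emph{impartial} if the probability of each vertex is determined by the view of that vertex. As in \citet{cembrano2023}, this is a condition on selection probabilities, and the mechanism need not be a lottery over deterministic impartial mechanisms. We write
\[
\val(f,G)=\sum_{v\in V}f_v(G)\,\delta^-(v,G)
\]
and call $f$ \emph{$\alpha$-optimal} on a set of graphs if $\val(f,G)\geq\alpha\Delta(G)$ for every $G$ in the set.

\section{An Inexact Mechanism for the Two Highest Indegrees}
\label{sec:two-level}

Our starting point is the \emph{two-level mechanism} $h$ of Algorithm~\ref{alg:two-level}. It awards each vertex a number of points, each worth probability $1/4$, according to the position of that vertex in its own view.

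\begin{algorithm}[t]
\SetAlgoNoLine
\DontPrintSemicolon
\KwIn{graph $H\in\calH_n$}
\KwOut{vector $h(H)\in[0,1]^n$}
Set $q_v=0$ for all $v\in V$\;
\For{$v\in V$ with $\delta^-(v,H)\geq2$}{
Let $K=H_{-v}$, and let $j$ be the number of vertices in $S(K)$ that nominate $v$\;
\uIf{$T(K)=\{v\}$}{set $q_v=2$ if $\Delta(K)=2$, and $q_v=2+(1-j)/m(K)$ if $\Delta(K)\geq3$\;}
\uElseIf{$v\in T(K)$}{set $q_v=1$ if $T(K)=\{v,t\}$ and $t$ nominates $v$, and $q_v=3/|T(K)|$ otherwise\;}
\ElseIf{$v\in S(K)$ and $T(K)=\{t\}$ for some $t$}{set $q_v=2/m(K)$ if $t$ nominates $v$, and $q_v=1/m(K)$ otherwise\;}
}
{\bf return} $q/4$
\caption{Two-level mechanism ($h$)}
\label{alg:two-level}
\end{algorithm}

\begin{theorem}
\label{thm:two-level}
The function $h$ is an impartial inexact mechanism. Let $H\in\calH_n$ with $\Delta=\Delta(H)\geq2$, and let $P_0=\sum_{v\in T(H)}h_v(H)$ and $P_1=\sum_{v\in S(H)}h_v(H)$.
\begin{enumerate}[label=(\roman*)]
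\item If $\Delta=2$, then $P_0=1/2$ when there is one leader and $P_0\geq3/4$ otherwise.
\item If $\Delta\geq3$, then $P_0+P_1\geq3/4$ and $2P_0+P_1\geq5/4$.
\item If there are at least three leaders, then $P_0\geq3/4$. If there are two, each has probability at least $1/4$. If there is one, it has probability at least $\frac14+\frac1{2(\Delta+1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The number $q_v$ depends only on $H_{-v}$, and it is nonnegative because $j<m(K)$. We must show that $Q=\sum_vq_v$ is at most $4$ and that (i)--(iii) hold. If $\Delta(H)\leq1$ then $Q=0$, so let $\Delta\geq2$. Write $T$, $S$, and $m$ for $T(H)$, $S(H)$, and $m(H)$. Note that the second inequality in (ii) follows from the first whenever $P_0\geq1/2$.

\medskip\noindent\emph{Case 1: $|T|=k\geq3$.}
Every view has maximum indegree $\Delta$ and at least two leaders, so only vertices in $T$ receive points. Each of them sees $k$ or $k-1$ leaders and receives between $3/k$ and $3/(k-1)$ points. This includes the exceptional value $1$, which can arise only for $k=3$. Hence $P_0\geq3/4$, and $Q\leq3k/(k-1)\leq4$ if $k\geq4$.

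For $k=3$ it suffices to find a leader with exactly one point, since then $Q\leq1+3/2+3/2$. A leader that does not nominate a leader receives $3/3$ points. If all leaders nominate leaders, they induce a $3$-cycle or a $2$-cycle with one further edge. In both cases they can be named $a,b,c$ so that $(a,b)$ and $(b,c)$ are edges. Then $T(H_{-b})=\{a,b\}$ and $q_b=1$.

\medskip\noindent\emph{Case 2: $T=\{t_1,t_2\}$.}
If $\Delta=2$, only the leaders receive points. They receive $3/2$ and $3/2$, or $2$ and $1$, or $2$ and $2$, according to whether there are zero, one, or two edges between them. All claims follow.

Let $\Delta\geq3$, and let $j_i$ be the number of runners-up that nominate $t_i$, so that $j_1+j_2\leq m-2$. The view $K$ of any vertex nominating $t_i$ has $T(K)=\{t_{3-i}\}$, $S(K)=S\cup\{t_i\}$, and $m(K)=m$. All other vertices see both leaders. The vertices outside $T$ that receive points are therefore the $j_1+j_2$ runners-up that nominate a leader. Together they receive $(j_1+j_2+e)/m$ points, where $e\geq0$ is at most the number of leaders that nominate a runner-up. Up to exchanging $t_1$ and $t_2$, the possibilities are as follows.
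\[
\begin{array}{lllll}
\toprule
\text{edges within }T & q_{t_1} & q_{t_2} & e & Q\\
\midrule
\text{none} & 3/2 & 3/2 & \leq2 & 3+(j_1+j_2+e)/m\\
(t_1,t_2) & 2+(1-j_1)/m & 1 & \leq1 & 3+(1+j_2+e)/m\\
(t_1,t_2),(t_2,t_1) & 2-j_1/m & 2-j_2/m & 0 & 4\\
\bottomrule
\end{array}
\]
In each row $3\leq Q\leq4$ and both leaders receive at least one point. Since $P_0+P_1=Q/4$, all claims follow.

\medskip\noindent\emph{Case 3: $T=\{t\}$.}
The vertex $t$ is the only leader in its own view. If $\Delta=2$, then $Q=q_t=2$ and we are done, so let $\Delta\geq3$. Suppose that $j'\leq\Delta$ runners-up of $H_{-t}$ nominate $t$. If $j'=0$ then $q_t\geq2$. Otherwise $m(H_{-t})\geq j'+1$ gives
\[
q_t\geq2-\frac{j'-1}{j'+1}\geq1+\frac2{\Delta+1}.
\]
This proves (iii). For (ii) and the bound on $Q$ we distinguish three ranges of $m$.

Suppose that $m=1$. Then $q_t=3$, which gives (ii). A vertex other than $t$ can receive points only if it nominates $t$. All such vertices see the same indegrees, with $t$ as the only leader and, say, $m'-1$ runners-up. At most one of them is nominated by $t$, so together they receive at most $(m'-1+1)/m'=1$ point. Thus $Q\leq4$.

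If $m\geq2$, then every vertex that nominates $t$ sees the $m$ leaders $S\cup\{t\}$, and every other vertex sees $t$ as the only leader, with indegree $\Delta$. Hence no vertex outside $S\cup\{t\}$ receives points, and $P_0+P_1=Q/4$.

Suppose that $m=2$ and $S=\{w\}$. If $t$ nominates $w$, then $(q_t,q_w)=(3,1)$, whether or not $w$ nominates $t$. If $t$ does not nominate $w$, then $(q_t,q_w)$ equals $(2,3/2)$ if $w$ nominates $t$ and $(5/2,1/2)$ otherwise. In each case $3\leq Q\leq4$ and $P_0\geq1/2$.

Suppose finally that $m\geq3$. Let $j\leq m-1$ be the number of vertices in $S$ that nominate $t$. Let $e=1$ if $t$ nominates one of the other $m-1-j$ vertices in $S$, and $e=0$ otherwise. The former $j$ vertices receive $3/m$ points each, and the view $K$ of each of the latter has $m(K)\in\{m-1,m\}$. Therefore
\begin{equation}
\label{eq:runners}
\frac{3j}m+\frac{m-1-j+e}m\;\leq\;4P_1\;\leq\;\frac{3j}m+\frac{m-1-j+e}{m-1}.
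\end{equation}
The number $q_t-2$ equals $(1-j)/m$ if $t$ nominates no runner-up, $(1-j)/(m-1)$ if $e=1$, and $(2-j)/(m-1)$ if $t$ and a runner-up nominate each other. Since $a/m\leq(a+1)/(m-1)$ for all $a\geq-m$, in all three cases
\begin{equation}
\label{eq:leader}
2+\frac{1-j-e}m\;\leq\;4P_0\;\leq\;2+\frac{2-j-e}{m-1}.
\end{equation}
The lower bounds in \eqref{eq:runners} and \eqref{eq:leader} give $4(P_0+P_1)\geq3+j/m$ and $4(2P_0+P_1)\geq5+(1-e)/m$, which proves (ii). The upper bounds, together with $j\leq m-1$ and $m\geq3$, give
\[
Q\leq3+\frac2{m-1}+\frac{j(m-3)}{m(m-1)}\leq3+\frac2{m-1}+\frac{m-3}m=4-\frac{m-3}{m(m-1)}\leq4.\qedhere
\]
\end{proof}

\section{Three Quarters is Achievable in the Limit}
\label{sec:default}

We next turn $h$ into a mechanism. A random vertex $u$ gives up its own chance of winning, and its nominee $z$ collects all probability that is not assigned to others. The vertex $z$ also collects the probability of every vertex that, in its own view, is no better than $z$. The resulting \emph{nominated-default mechanism} $g$ is given as Algorithm~\ref{alg:default}.

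\begin{algorithm}[t]
\SetAlgoNoLine
\DontPrintSemicolon
\KwIn{graph $G\in\calG_n$}
\KwOut{probability distribution $g(G)$ on $V$}
\For{$u\in V$}{
Let $z$ be the nominee of $u$\;
Obtain $G^u$ from $G$ by deleting the edge out of $z$ and all edges into $u$\;
\For{$w\in V\setminus\{u,z\}$}{
set $g^u_w=h_w(G^u)$ if $\delta^-(w,G^u)>\delta^-(z,(G^u)_{-w})$, and $g^u_w=0$ otherwise\;
}
Set $g^u_u=0$ and $g^u_z=1-\sum_{w\neq z}g^u_w$\;
}
{\bf return} $\frac1n\sum_{u\in V}g^u$
\caption{Nominated-default mechanism ($g$)}
\label{alg:default}
\end{algorithm}

Given a leader $t$ of $G$, we call the vertices that nominate $t$ its \emph{children}, and the vertices other than $t$ that nominate a child its \emph{grandchildren}. No vertex is both a child and a grandchild. Vertices other than $t$, its children, and its grandchildren are called \emph{remote}.

\begin{theorem}
\label{thm:default}
The function $g$ is an impartial mechanism on $\calG_n$ that never selects a vertex of indegree $0$. Let $G\in\calG_n$ and $\Delta=\Delta(G)$.
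\begin{enumerate}[label=(\roman*)]
\item If $\Delta\geq3$, then $\val(g,G)\geq3\Delta/4$.
\item If $\Delta=2$ and $G$ is not critical, then $\val(g,G)\geq3/2+1/n$.
\item If $G$ is critical and its leader $t$ has $\gamma$ grandchildren, then $g_t(G)=(n+1-\gamma)/(2n)$.
\end{enumerate}
\end{theorem}

In a critical graph we have $\gamma\leq2$ and $\val(g,G)=1+g_t(G)$, and in a graph with $\Delta=1$ all vertices have indegree $1$. The theorem thus already answers the question of \citet{cembrano2023} about large $n$.

\begin{corollary}
The nominated-default mechanism is $(3/4-1/(4n))$-optimal on $\calG_n$.
\end{corollary}

Fix $G\in\calG_n$ with maximum indegree $\Delta$, and let $X(u)=\sum_wg^u_w\,\delta^-(w,G)$, so that $\val(g,G)$ is the average of $X(u)$ over $u\in V$. We need two lemmas. The first bounds $X(u)$ in terms of the graph $G^u$.

\begin{lemma}
\label{lem:value}
Let $u\in V$ have nominee $z$, and let $x=\delta^-(z,G)$. Then $1\leq x\leq\Delta(G^u)$ and
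\begin{equation}
\label{eq:value}
X(u)\geq x+\sum_{w:\,\delta^-(w,G^u)>x}h_w(G^u)\bigl(\delta^-(w,G)-x\bigr).
\end{equation}
Moreover, $X(u)\geq\max\{x,\,3\Delta(G^u)/4\}$.
\end{lemma}

\begin{proof}
No edge into $z$ is deleted, so $\delta^-(z,G^u)=x\geq1$. We have $X(u)=x+\sum_{w\neq z}g^u_w(\delta^-(w,G)-x)$. If $w\neq z$ and $g^u_w>0$, then $\delta^-(w,G)\geq\delta^-(w,G^u)>x-1$, so all terms of this sum are nonnegative. If $\delta^-(w,G^u)>x$, then $w\notin\{u,z\}$ and $g^u_w=h_w(G^u)$. This proves \eqref{eq:value} and $X(u)\geq x$.

The function $\varphi(y)=y+\sum_wh_w(G^u)\max\{\delta^-(w,G^u)-y,0\}$ is nondecreasing because $\sum_wh_w(G^u)\leq1$. By \eqref{eq:value}, $X(u)\geq\varphi(x)\geq\varphi(1)$. Let $D=\Delta(G^u)$. If $D=1$ then $\varphi(1)=1$. Otherwise we apply Theorem~\ref{thm:two-level} to $G^u$. For $D=2$ it gives $\varphi(1)=1+P_0\geq3/2$, and for $D\geq3$ it gives
\[
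\varphi(1)\geq1+(D-1)P_0+(D-2)P_1=1+(D-3)(P_0+P_1)+(2P_0+P_1)\geq\frac{3D}4.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:value}, $X(u)$ can be smaller than $3\Delta/4$ only if a given leader $t$ loses an incoming edge in $G^u$, which happens when $u$ is $t$ or one of its grandchildren. The second lemma shows that the grandchildren nominating any one child cause a total loss of at most $1/2$. The reason is that $t$ keeps a good chance of being selected, and then contributes its full indegree.

\begin{lemma}
\label{lem:grandchild}
Let $\Delta\geq3$, let $t\in T(G)$, and let $u$ be a grandchild of $t$ whose nominee has indegree $x$ in $G$. Then $X(u)\geq3\Delta/4-1/(2x)$.
\end{lemma}

\begin{proof}
We have $\delta^-(t,G^u)=\Delta-1$. By Lemma~\ref{lem:value} we may assume that $D=\Delta(G^u)$ equals $\Delta-1$, so $t$ is a leader of $G^u$. Since $(x-1)(x-2)\geq0$, we have $(3-x)/4\leq1/(2x)$. The claim therefore holds whenever
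\begin{equation}
\label{eq:target}
X(u)\geq x+\frac34(D-x)=\frac{3\Delta}4-\frac{3-x}4.
\end{equation}
For $x=D$ this follows from Lemma~\ref{lem:value}, so let $x<D$. Let $k=|T(G^u)|$, and let $P_0$, $P_1$, and $h_t$ refer to $G^u$. As $\delta^-(t,G)=D+1$, inequality~\eqref{eq:value} yields
\begin{equation}
\label{eq:bonus}
X(u)\geq x+(D-x)P_0+(D-1-x)P_1+h_t.
\end{equation}
We now use Theorem~\ref{thm:two-level}. If $k\geq3$, then $P_0\geq3/4$ and \eqref{eq:target} follows. If $k\leq2$ and $x\leq D-2$, then $D\geq3$ and $h_t\geq1/4$, so
\[
X(u)-x\geq(D-2-x)(P_0+P_1)+(2P_0+P_1)+h_t\geq\frac34(D-2-x)+\frac32,
\]
which is \eqref{eq:target}.

It remains to consider $k\leq2$ and $x=D-1$. Here \eqref{eq:target} holds provided that $P_0+h_t\geq3/4$, which is true for $k=2$. For $k=1$ we have $P_0+h_t\geq1/2+1/\Delta$, which suffices if $\Delta\leq4$. If $k=1$ and $\Delta\geq5$, then \eqref{eq:bonus} gives $X(u)\geq\Delta-3/2+1/\Delta$. For $\Delta\geq6$ this exceeds $3\Delta/4$. For $\Delta=5$ we have $x=3$ and $X(u)\geq37/10>15/4-1/6$.
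\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:default}]
Each $g^u$ is a probability distribution because $h$ is an inexact mechanism. It is supported on the nominee $z$ of $u$ and on vertices of indegree at least $2$. To see that it is impartial, let a vertex $v$ change its nomination. If $v=u$, its probability remains $0$. Otherwise $z$ does not change. If $v=z$, then $G^u$ does not change and neither does $g^u$. If $v\notin\{u,z\}$, then $g^u_v$ is determined by $(G^u)_{-v}$, which does not change. Thus $g$ is impartial.

For (i), fix a leader $t$ and let $Y(u)=X(u)-3\Delta/4$. We show that $\sum_uY(u)\geq0$. By Lemma~\ref{lem:value}, $Y(u)\geq\Delta/4$ for each of the $\Delta$ children and $Y(u)\geq0$ for each remote vertex. A child of indegree $x$ is nominated by at most $x$ grandchildren, which by Lemma~\ref{lem:grandchild} contribute at least $-1/2$ in total. Hence
\[
\sum_{u\in V}Y(u)\geq X(t)-\frac{3\Delta}4+\frac{\Delta^2}4-\frac\Delta2=X(t)+\frac{\Delta(\Delta-5)}4.
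\]
Since $X(t)\geq1$, the right-hand side is nonnegative for $\Delta\geq4$. It is also nonnegative if $\Delta=3$ and $\Delta(G^t)\geq2$, because then $X(t)\geq3/2$.

Suppose that $\Delta=3$ and $\Delta(G^t)=1$. Apart from edges into $t$, at most one edge of $G$ is missing from $G^t$. So at most one vertex other than $t$ has indegree greater than $1$ in $G$, and its indegree is $2$. Let $u$ be a grandchild whose nominee has indegree $1$. Then $G^u$ has maximum indegree $2$ and at most two leaders, one of which is $t$. By Theorem~\ref{thm:two-level}, $P_0+h_t$ is at least $1/2+1/2$ if $G^u$ has one leader and at least $3/4+1/4$ if it has two. Now \eqref{eq:bonus} gives $X(u)\geq2$, that is, $Y(u)\geq-1/4$. At least two of the three children have indegree at most $1$, so the grandchildren contribute at least $-1/4-1/4-1/2=-1$. The children contribute at least $9/4$ and $Y(t)\geq-5/4$, so again $\sum_uY(u)\geq0$.

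For (ii), Lemma~\ref{lem:value} shows that $X(u)\geq2$ for the at least four vertices that nominate a leader, that $X(u)\geq3/2$ whenever $\Delta(G^u)=2$, and that $X(u)\geq1$ always. At most one vertex other than $u$ has a smaller indegree in $G^u$ than in $G$. Hence $\Delta(G^u)<2$ is possible only if $G$ has exactly two leaders and $u$ is one of them. It follows that $\sum_u(X(u)-3/2)\geq4\cdot\frac12-2\cdot\frac12=1$.

For (iii), note that in every $G^u$ the two-level mechanism assigns probability $0$ to all vertices other than $t$. Thus $g^u_t=1$ if $u$ is one of the two children. If $u$ is $t$ or a grandchild, then $g^u_t=0$. If $u$ is one of the $n-3-\gamma$ remote vertices, then $t$ has indegree $2$ in $G^u$ and the nominee of $u$ has indegree $1$, so $g^u_t=1/2$. Averaging gives $g_t(G)=(2+(n-3-\gamma)/2)/n=(n+1-\gamma)/(2n)$.
\end{proof}

\section{An Optimal Mechanism for Every Group Size}
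\label{sec:tight}

We can now state our main result.

\begin{theorem}
\label{thm:main}
Let $n\geq2$. There is an impartial $\alpha$-optimal mechanism on $\calG_n$ if and only if $\alpha\leq\alpha_n$, where $\alpha_2=1$, $\alpha_3=5/6$, $\alpha_4=\alpha_5=3/4$, and
\[
\alpha_n=\frac34-\frac1{4n}+\frac1{n(n-2)(n-4)}\qquad\text{for }n\geq6.
\]
\end{theorem}

The values for $n=6,7,8,9$ are $35/48$, $76/105$, $139/192$, and $457/630$, and $\alpha_n>29/40$ for $n\geq10$. The minimum is therefore attained at $n=7$.

\begin{corollary}
\label{cor:main}
There is an impartial $76/105$-optimal mechanism on $\calG$, and no impartial mechanism has a better guarantee on $\calG$. The best guarantee on $\calG_n$ tends to $3/4$ as $n\to\infty$.
\end{corollary}

For $n\geq6$ the impossibility part of Theorem~\ref{thm:main} is known. For completeness we recall its proof in Appendix~\ref{app:upper}.

\begin{theorem}[\citealp{cembrano2023}]
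\label{thm:upper}
If $n\geq6$ and an impartial mechanism is $\alpha$-optimal on $\calG_n$, then $\alpha\leq\alpha_n$.
\end{theorem}

Small groups are covered by the following lemma, which we prove in Appendix~\ref{app:small}.

\begin{lemma}
\label{lem:small}
Theorem~\ref{thm:main} holds for $n\leq5$.
\end{lemma}

For the rest of the section let $n\geq6$ and
\[
\theta=\frac1{n(n-2)(n-4)}.
\]
We have to raise the probability of the leader of a critical graph from $(n-1)/(2n)$ to $(n-1)/(2n)+2\theta$. The proof of Theorem~\ref{thm:upper} indicates where the additional probability must come from. For that proof to be tight, a graph consisting of a $2$-cycle and an $(n-2)$-cycle must have all probability on the longer cycle, whereas $g$ is uniform on this graph. We therefore move probability from the ends of short paths to the ends of long ones.

Call a pair $\{v,w\}$ of distinct vertices \emph{active} in $G\in\calG_n$ if $G_{-v,w}$ has maximum indegree $1$ and both $v$ and $w$ have indegree $1$ in $G_{-v,w}$. In this case $G_{-v,w}$ is a disjoint union of a path ending in $v$, a path ending in $w$, and possibly some cycles. If the two paths have $\ell_v$ and $\ell_w$ vertices, we let $\tau_{vw}(G)=\theta(\ell_v-\ell_w)$. For pairs that are not active we let $\tau_{vw}(G)=0$. Since $\ell_v,\ell_w\geq2$ and $\ell_v+\ell_w\leq n$,
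\begin{equation}
\label{eq:transfer}
|\tau_{vw}(G)|\leq(n-4)\theta=\frac1{n(n-2)}.
\end{equation}
The \emph{transfer mechanism} $f$ is defined by
\[
f_v(G)=g_v(G)+\sum_{w\neq v}\tau_{vw}(G).
\]
Like $h$ and $g$, it can be evaluated in polynomial time.

\begin{lemma}
\label{lem:transfer}
The function $f$ is an impartial mechanism on $\calG_n$ that never selects a vertex of indegree $0$.
\end{lemma}

\begin{proof}
Both $g_v(G)$ and $\tau_{vw}(G)$ are determined by $G_{-v}$, so $f$ is impartial. Its entries sum to $1$ because $\tau_{vw}=-\tau_{wv}$. A vertex that is in no active pair has $f_v(G)=g_v(G)$, and this includes all vertices of indegree $0$. It remains to show that $f_v(G)\geq0$ when $v$ is in an active pair.

Let $u$ be a vertex that nominates $v$. Then $g_v(G)\geq g^u_v/n$, and $G^u$ is a subgraph of $G_{-v}$. The graph $G_{-v}$ arises by adding one edge to a graph of maximum indegree $1$, which leaves two possibilities.

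Suppose first that $\Delta(G_{-v})=1$. Then $h(G^u)=0$, so $g^u_v=1$ and $g_v(G)\geq1/n$. Some vertex other than $v$ has indegree $0$ in $G_{-v}$ and cannot form an active pair with $v$. Thus $v$ is in at most $n-2$ active pairs, and by \eqref{eq:transfer} it loses at most $1/n$.

Otherwise one vertex of $G_{-v}$ has indegree $2$ and all others have indegree at most $1$. Then the entries of $h(G^u)$ sum to at most $1/2$, so $g_v(G)\geq1/(2n)$. Only the two vertices that nominate the vertex of indegree $2$ in $G_{-v}$ can form an active pair with $v$. Hence $v$ loses at most $2/(n(n-2))$, which is at most $1/(2n)$ because $n\geq6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:upper} and Lemmas~\ref{lem:small} and~\ref{lem:transfer}, it suffices to show that $f$ is $\alpha_n$-optimal on $\calG_n$ for $n\geq6$. Note that $\alpha_n<3/4$. Let $G\in\calG_n$ and $\Delta=\Delta(G)$. If $\Delta=1$, every mechanism is $1$-optimal on $G$. In general,
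\begin{equation}
\label{eq:change}
\val(f,G)-\val(g,G)=\sum_{\{v,w\}\text{ active}}\tau_{vw}(G)\bigl(\delta^-(v,G)-\delta^-(w,G)\bigr).
\end{equation}

Suppose that $\Delta\geq3$, and let $t$ be a leader. If $\{v,w\}$ is active, then both $v$ and $w$ nominate $t$. Their indegrees in $G$ are then the same as in $G_{-v,w}$, namely $1$. So the sum in \eqref{eq:change} vanishes, and $\val(f,G)\geq3\Delta/4$ by Theorem~\ref{thm:default}(i).

Suppose that $\Delta=2$ and that there are distinct leaders $t_1$ and $t_2$. An active pair consists of a vertex nominating $t_1$ and a vertex nominating $t_2$, so there are at most four such pairs. Their members have indegree $1$ or $2$. By Theorem~\ref{thm:default}(ii), \eqref{eq:transfer}, and \eqref{eq:change},
\[
\val(f,G)\geq\frac32+\frac1n-\frac4{n(n-2)}\geq\frac32=\frac{3\Delta}4.
\]

Suppose finally that $G$ is critical with leader $t$. By Lemma~\ref{lem:transfer} we have $\val(f,G)=1+f_t(G)$, so we need
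\begin{equation}
\label{eq:goal}
f_t(G)\geq2\alpha_n-1=\frac{n-1}{2n}+2\theta.
\end{equation}
The component of $t$ in $G_{-t}$ consists of $t$ and two disjoint paths that end in the two children of $t$. Let these paths have $a$ and $b$ vertices, where $1\leq a\leq b$ and $a+b\leq n-1$. The number $\gamma$ of grandchildren is the number of these paths with at least two vertices. A vertex forms an active pair with $t$ exactly if it is a child whose path has at least two vertices. When the outgoing edge of that child is deleted from $G_{-t}$, the path ending in $t$ consists of $t$ and the path of the other child. We apply Theorem~\ref{thm:default}(iii).

If $a\geq2$, then $\gamma=2$ and
\[
f_t(G)=\frac{n-1}{2n}+\theta(b+1-a)+\theta(a+1-b)=\frac{n-1}{2n}+2\theta.
\]
If $a=1<b$, then $\gamma=1$ and $f_t(G)=1/2+\theta(2-b)\geq1/2-(n-4)\theta$. This implies \eqref{eq:goal}, because $(n-2)\theta=1/(n(n-4))\leq1/(2n)$. If $a=b=1$, then $\gamma=0$ and $f_t(G)=(n+1)/(2n)$, which implies \eqref{eq:goal} because $2\theta\leq1/n$.
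\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:upper}}
\label{app:upper}

The argument in this appendix is that of \citet{cembrano2023}, phrased in terms of views. Averaging over all relabelings of the vertices preserves impartiality and $\alpha$-optimality \citep{holzman2013}. We may thus assume that the probability of a vertex $v$ depends only on the isomorphism type of its view, in which $v$ is the unique vertex of outdegree $0$.

For $1\leq a\leq n-2$, let $x_a$ be the probability of $v$ when its view consists of $v$ and two paths with $a$ and $n-1-a$ vertices that lead into $v$. Then $x_1=x_{n-2}$. For $1\leq k\leq n-2$, let $y_k$ be the probability of $v$ when its view consists of a path with $k$ vertices ending in $v$ and, disjoint from it, a $2$-cycle with a path of $n-2-k$ further vertices leading into it. For $0\leq i\leq n-3$, let $F_i$ be a $2$-cycle with a path of $i$ further vertices leading into one of its vertices and a path of $n-2-i$ further vertices leading into the other.

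The $n$-cycle shows that a vertex whose view is a single path has probability $1/n$. The disjoint union of a $2$-cycle and an $(n-2)$-cycle shows that $y_{n-2}\leq1/(n-2)$. Adding up the probabilities in $F_0$ thus gives
\[
x_1+\sum_{k=1}^{n-3}y_k\geq1-\frac1n-\frac1{n-2}.
\]
For $1\leq i\leq n-3$, the two cycle vertices of $F_i$ and the last vertices of its two paths give $x_i+x_{i+1}+y_i+y_{n-2-i}\leq1$. Summing over $i$, we obtain
\[
2\sum_{a=2}^{n-3}x_a\leq n-3-2\Bigl(x_1+\sum_{k=1}^{n-3}y_k\Bigr)\leq n-5+\frac2n+\frac2{n-2}=2(n-4)(2\alpha_n-1).
\]
Hence $x_a\leq2\alpha_n-1$ for some $a$. In the corresponding view, let $v$ nominate a vertex of indegree $0$. The result is a critical graph with leader $v$, so $2\alpha\leq1+x_a\leq2\alpha_n$.\qed

\section{Proof of Lemma~\ref{lem:small}}
\label{app:small}

We describe a graph by listing the nominees of the vertices $1,\dots,n$ in order. The case $n=2$ is trivial.

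Upper bounds for small $n$ were stated by \citet{fischer2015}, and we include the short arguments. For $n=3$, symmetrize as in Appendix~\ref{app:upper}. In the graph $(2,1,1)$ the view of vertex $2$ is a path, so this vertex has probability $1/3$ and $2\alpha\leq5/3$. For $n=4$ and $n=5$, consider the graphs $(2,1,1,2)$ and $(2,1,1,2,3)$. One of the vertices $1$ and $2$ has probability at most $1/2$. If that vertex nominates a vertex of indegree $0$ instead, it becomes the leader of a critical graph, so $2\alpha\leq3/2$.

For $n\in\{3,4\}$ these bounds are attained by the random dictatorship, which is impartial and $(1/2+1/n)$-optimal on $\calG_n$ for $2\leq n\leq5$ \citep{cembrano2023}.

For $n=5$ we specify the probability of a vertex directly as a function of its view, which guarantees impartiality. The component of $v$ in $G_{-v}$ is a tree directed towards $v$. We write $\lf$ for a single vertex, $[R_1,\dots,R_k]$ for a root nominated by the roots of the trees $R_1,\dots,R_k$, and $+\,C_k$ for an additional disjoint $k$-cycle. The probabilities, in multiples of $1/20$, are as follows. All views not listed receive $0$.
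\[
\begin{array}{llr@{\qquad}llr@{\qquad}llr}
\toprule
\mathsf A & [[[[\lf]]]] & 4 & \mathsf E & [\lf,[[\lf]]] & 10 & \mathsf I & [\lf,\lf,\lf,\lf] & 16\\
\mathsf B & [[[\lf,\lf]]] & 1 & \mathsf F & [\lf,[\lf,\lf]] & 5 & \mathsf J & [[\lf]]+C_2 & 6\\
\mathsf C & [[\lf,[\lf]]] & 5 & \mathsf G & [[\lf],[\lf]] & 10 & \mathsf K & [\lf,\lf]+C_2 & 14\\
\mathsf D & [[\lf,\lf,\lf]] & 4 & \mathsf H & [\lf,\lf,[\lf]] & 15 & \mathsf L & [\lf]+C_3 & 1\\
\bottomrule
\end{array}
\]
Every component of a graph in $\calG_5$ is a cycle with trees attached. Up to isomorphism there is one connected graph with a $5$-cycle and one with a $4$-cycle, there are three with a $3$-cycle and six with a $2$-cycle, and there are two disconnected graphs. The next table lists all thirteen, with a dash for a view that receives $0$.
\[
\begin{array}{llll}
\toprule
\text{graph} & \text{views of }1,\dots,5 & 20\times\text{probabilities} & \val/\Delta\\
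\midrule
(2,3,4,5,1) & \mathsf{A,A,A,A,A} & 4,4,4,4,4 & 1\\
(2,3,4,1,1) & \mathsf{E,C,B,A},- & 10,5,1,4,0 & 3/4\\
(2,3,1,1,4) & \mathsf{G,C,A,L},- & 10,5,4,1,0 & 3/4\\
(2,3,1,1,1) & \mathsf{H,D,B},-,- & 15,4,1,0,0 & 5/6\\
(2,3,1,1,2) & \mathsf{E,F,C},-,- & 10,5,5,0,0 & 7/8\\
(2,1,1,3,4) & \mathsf{E,A,J},-,- & 10,4,6,0,0 & 3/4\\
(2,1,1,3,3) & \mathsf{F,B,K},-,- & 5,1,14,0,0 & 39/40\\
(2,1,1,1,3) & \mathsf{H,C},-,-,- & 15,5,0,0,0 & 5/6\\
(2,1,1,1,1) & \mathsf{I,D},-,-,- & 16,4,0,0,0 & 17/20\\
(2,1,1,2,3) & \mathsf{G,E},-,-,- & 10,10,0,0,0 & 1\\
(2,1,1,1,2) & \mathsf{H,F},-,-,- & 15,5,0,0,0 & 11/12\\
(2,3,1,5,4) & \mathsf{J,J,J,L,L} & 6,6,6,1,1 & 1\\
(2,1,1,5,4) & \mathsf{K,J},-,-,- & 14,6,0,0,0 & 17/20\\
\bottomrule
\end{array}
\]
In every row the probabilities sum to $1$ and the ratio is at least $3/4$. We have thus defined an impartial $3/4$-optimal mechanism on $\calG_5$.\qed

\end{document}
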